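\documentclass[10pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Pcr}{\mathscr{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbb{I}}
\newtheorem{thm}{Theorem}[section]

\begin{document}

\title{\bf\Large A two-point proof of the optimality of the Good-Turing estimator for feature allocation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a feature allocation model each individual displays a finite set of features, and the missing mass $M_n$ is the sum of the probabilities of the features that do not appear in a sample of size $n$. For the Bernoulli product model with total mass at most $W$, Ayed, Battiston, Camerlenghi and Favaro showed that the Good-Turing estimator of $M_n$ attains the minimax rate $W/n$. Their lower bound uses a Poisson--Beta prior, a posterior calculation and a truncation argument. We replace all three by a comparison of two proportional sequences of feature probabilities, based on the Cauchy--Schwarz inequality. The proof takes a few lines, and it gives a stronger bound, with no remainder term. Repeating the same comparison shows that the minimax risk is asymptotic to $W/n$ and that the Good-Turing estimator attains the leading constant.
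\end{abstract}

\section{Introduction}\label{sec:intro}

Feature allocation models describe data in which an individual may carry several features at once, as a genome carries several variants. The basic example is the Bernoulli product model. Here a sample of size $n$ is an array $\mathbf{Y}_n=(Y_{i,j})_{1\le i\le n,\,j\ge1}$ of independent Bernoulli random variables, and $Y_{i,j}=1$ means that individual $i$ displays feature $j$. This happens with an unknown probability $p_j$, and the sequence $p=(p_j)_{j\ge1}$ is assumed to be summable.

Write $X_{n,j}=\sum_{1\le i\le n}Y_{i,j}$ for the frequency of feature $j$. The quantity to be estimated is the missing mass
\begin{equation}\label{eq:mass}
M_n(p)=\sum_{j\ge1}p_j\,\I\{X_{n,j}=0\},
\end{equation}
which we also denote by $M_n$. Given the sample, it is the mean number of new features that one more individual would reveal. It therefore measures the benefit of further sampling, a question studied for sequencing projects by \citet{Ion09} and \citet{Zou16}. \citet{Cha17} considered the analogue $\hat M_n$, for this model, of the estimator of \citet{Goo53}. The main theorem of \citet[Theorem 2.1]{Aye19} states that $\hat M_n$ is minimax rate optimal when $\sum_jp_j\le W$. Its upper bound is a short calculation. Nearly all the work lies in the lower bound, which they obtain from a Bayes risk.

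In this paper we prove that theorem without a prior. We use the fact that, for a fixed sample, \eqref{eq:mass} is linear in $p$. Multiplying every $p_j$ by $1-t$ multiplies the missing mass by $1-t$, and it preserves the constraint $\sum_jp_j\le W$. If the total mass is $W$ and all features are rare, the missing mass then moves by about $tW$. On the other hand, the likelihood ratio of the two models stays bounded in $L_2$ as long as $nWt^2\le1$. Hence an error of order $\sqrt{W/n}$ is unavoidable.

The tools are classical. The two-point method goes back to \citet{LeC73}, and the Cauchy--Schwarz step that we use is the one behind the inequalities of \citet{Ham50}, \citet{Cha51} and \citet{Bro96}. Its iteration, which we need only for the exact constant, appears in \citet{Low10}. For the related problem of predicting the number of unseen species, \citet{Pol19} use a $\chi^2$ version of Le Cam's method, and \citet{Eri26} uses populations of many rare species to bound the risk of linear estimators. Our contribution is the observation that two proportional sequences suffice for the random target \eqref{eq:mass}. The proofs do not rely on any cited result.

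Section \ref{sec:GT} states the results, compares the argument with the original one, and discusses species sampling. Section \ref{sec:end} contains some final remarks. Complete proofs are in Appendix \ref{app}.

\section{The Good-Turing estimator for $M_n$}\label{sec:GT}

Let $K_{n,1}=\sum_{j\ge1}\I\{X_{n,j}=1\}$ count the features seen exactly once. The Good-Turing estimator is
\[
\hat M_n=\frac{K_{n,1}}{n}.
\]
For $0<W<+\infty$ we work with the same class as \citet{Aye19}, namely
\[
\Pcr_W=\Big\{(p_j)_{j\ge1}:\ p_j\in(0,1),\ \sum_{j\ge1}p_j\le W\Big\}.
\]
We write $\mathbb{P}_p$ and $\E_p$ for probability and expectation under $p$. An estimator $\hat T_n$ is any measurable function of $\mathbf{Y}_n$, and it may depend on $W$. Its risk and the minimax risk are
\[
R_n(\hat T_n;p)=\E_p\big[(\hat T_n-M_n(p))^2\big],
\qquad
R_n^*=\inf_{\hat T_n}\sup_{p\in\Pcr_W}R_n(\hat T_n;p).
\]

\subsection{Optimality of $\hat M_n$}

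The following is Theorem 2.1 of \citet{Aye19}, with a stronger second part.

\begin{thm}\label{thm1}
For every $n\ge1$ and $0<W<+\infty$,
\begin{itemize}
\item[i)] the Good-Turing estimator satisfies
\begin{equation}\label{eq:upper}
\sup_{p\in\Pcr_W}R_n(\hat M_n;p)\le\frac{W^2}{n^2}+\frac{2n+1}{n(n+1)}\,W;
\end{equation}
\item[ii)] the minimax risk satisfies
\begin{equation}\label{eq:lower}
R_n^*\ \ge\ \frac19\min\Big\{\frac Wn,\,W^2\Big\}\ \ge\ \frac{2W}{9(3n+1)}-\frac{14}{n^2}.
\end{equation}
\end{itemize}
\end{thm}

The proof is in Appendix \ref{app1}. The last expression in \eqref{eq:lower} is the original lower bound, which was stated for $n\ge2$ and is negative whenever $nW\le189$. The middle expression is always positive. When $nW\le1$ it has the correct order, since the estimator $\hat T_n=0$ has risk at most $W^2$.

Our proof of part i) is the original bias and variance calculation, written compactly. The simplification concerns part ii). \citet{Aye19} draw a Poisson number of Beta distributed probabilities and compute the posterior variance of $M_n$. The total mass under this prior may exceed $W$. They therefore truncate the estimator, evaluate the third cumulant of the total mass, and integrate a tail bound, which produces the term $14/n^2$. (In the arXiv version the tail bound needs an additional argument, because Markov's inequality is applied to a centred cube, which takes both signs.) None of these steps occurs in our proof. Both of our sequences belong to $\Pcr_W$, and we only need the mean of $M_n$ and the second moment of a Bernoulli likelihood ratio.

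The same comparison, applied to successive multiples of one sequence, identifies the leading constant. This refinement is not needed for Theorem \ref{thm1}. We write $a_n\simeq b_n$ when $a_n/b_n\to1$.

\begin{thm}\label{thm2}
Let $W$ be fixed or, more generally, let $W$ depend on $n$ in such a way that $nW\to+\infty$ and $W/n\to0$. Then, as $n\to+\infty$,
\[
R_n^*\ \simeq\ \sup_{p\in\Pcr_W}R_n(\hat M_n;p)\ \simeq\ \frac Wn.
\]
\end{thm}

The proof is in Appendix \ref{app2}. Thus $\hat M_n$ is asymptotically minimax, although it makes no use of $W$.

\subsection{Connection to species sampling models}

In the multinomial model for species sampling, \citet{Raj17} proved that the minimax risk for the missing mass has order $1/n$. \citet{Ach18} showed that the worst-case risk of the Good-Turing estimator is asymptotic to $K/n$, with $K\approx0.608$. Recently \citet{Yi26} proved that $K$ is also the minimax constant, by perturbing arbitrarily many moments of a nearly uniform distribution.

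In that model the probabilities sum to one, so they cannot be rescaled, and a lower bound has to vary the shape of the distribution. In $\Pcr_W$ the total mass is unknown, and our proofs show that this one unknown already accounts for the whole minimax risk to first order. Informally, when all features are very rare, $M_n$ is close to the total mass $w\le W$, and the number of observed features is approximately Poisson with mean $nw$. Estimating $w$ from that count costs about $w/n$. The proofs do not use this approximation.

\section{Concluding Remarks}\label{sec:end}

The optimality of the Good-Turing estimator for feature allocation models follows from the linearity of the missing mass in $p$ and from the stability of $\Pcr_W$ under shrinking. The sequences that force the lower bound have $\max_jp_j$ much smaller than $1/n$. The results therefore describe the worst case at each sample size, and for a fixed sequence $p$ the risk of $\hat M_n$ can be much smaller.

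\appendix

\section{Appendix - Proofs}\label{app}

\subsection{Proof of Theorem \ref{thm1}}\label{app1}

\noindent\textit{Part i).} The error $\hat M_n-M_n(p)$ is the sum of the independent random variables
\[
Z_j=\frac1n\,\I\{X_{n,j}=1\}-p_j\,\I\{X_{n,j}=0\},\qquad j\ge1.
\]
For every integer $m\ge1$ we have $mp_j(1-p_j)^{m-1}\le1$, since this is a Binomial probability. Hence
\[
0\le\E_pZ_j=p_j^2(1-p_j)^{n-1}\le\frac{p_j}{n},
\qquad
\E_pZ_j^2=\frac{p_j}{n}(1-p_j)^{n-1}+p_j^2(1-p_j)^n\le\frac{p_j}{n}+\frac{p_j}{n+1}.
\]
The risk is the squared bias plus the variance, so
\begin{equation}\label{eq:biasvar}
R_n(\hat M_n;p)\le\Big(\sum_{j\ge1}\E_pZ_j\Big)^2+\sum_{j\ge1}\E_pZ_j^2,
\end{equation}
and \eqref{eq:upper} follows from $\sum_jp_j\le W$.

\medskip
\noindent\textit{Part ii).} Let $\hat T_n$ be an estimator whose worst-case risk over $\Pcr_W$ is finite, and let $r$ be the square root of that risk. Fix $t,\varepsilon\in(0,1)$, take $p\in\Pcr_W$ with $p_j\le\varepsilon$ for all $j$, and set
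\[
q=(1-t)p\in\Pcr_W.
\]
Both $\mathbb{P}_p$ and $\mathbb{P}_q$ are carried by the countable set of arrays with finitely many ones, and both give each such array positive probability. On this set the ratio $L=\mathbb{P}_q/\mathbb{P}_p$ is the product of the likelihood ratios of the entries $Y_{i,j}$. Under $\mathbb{P}_p$ these factors are independent, with second moments
\[
\frac{q_j^2}{p_j}+\frac{(1-q_j)^2}{1-p_j}=1+\frac{t^2p_j}{1-p_j}\le\exp\Big(\frac{t^2p_j}{1-\varepsilon}\Big).
\]
Multiplying over $i$ and $j$, with Fatou's lemma for the infinite product, gives
\begin{equation}\label{eq:L}
\E_pL^2\le\exp\Big(\frac{nWt^2}{1-\varepsilon}\Big).
\end{equation}
For every sample, $M_n(p)-M_n(q)=tM_n(p)$. Also $\mathbb{P}_q(X_{n,j}=0)\ge(1-\varepsilon)^n$. Therefore
\begin{equation}\label{eq:key}
\begin{split}
t(1-\varepsilon)^n\sum_{j\ge1}p_j
&\le\E_q\big[M_n(p)-M_n(q)\big]\\
&=\E_p\big[L\,(M_n(p)-\hat T_n)\big]+\E_q\big[\hat T_n-M_n(q)\big].
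\end{split}
\end{equation}
By the Cauchy--Schwarz inequality, the last line is at most $r\sqrt{\E_pL^2}+r$.

Now choose $p$ with total mass exactly $W$, for instance $p_j=\varepsilon(1-\varepsilon/W)^{j-1}$ with $\varepsilon<W$, and let $\varepsilon\to0$. Whenever $nWt^2\le1$, we obtain
\[
tW\le(\sqrt e+1)\,r\le3r.
\]
Letting $t$ increase to $\min\{(nW)^{-1/2},1\}$ proves the first inequality in \eqref{eq:lower}. The second holds for $nW\ge1$ because $1/n\ge2/(3n+1)$, and for $nW<1$ because its right-hand side is negative. \hfill$\square$

\subsection{Proof of Theorem \ref{thm2}}\label{app2}

We begin with the upper bound. Since $(1+np_j)(1-p_j)^n\le e^{np_j}e^{-np_j}=1$, the second moment computed above satisfies
\[
\E_pZ_j^2=\frac{p_j}{n}\Big[(1+np_j)(1-p_j)^n+p_j(1-p_j)^{n-1}\Big]\le\frac{p_j}{n}\Big(1+\frac1n\Big).
\]
By \eqref{eq:biasvar} and the assumption $W/n\to0$,
\[
R_n^*\le\sup_{p\in\Pcr_W}R_n(\hat M_n;p)\le\frac Wn\Big(1+\frac{W+1}{n}\Big)\simeq\frac Wn.
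\]

For the lower bound we keep the notation of part ii) above. The bias $b(p)=\E_p[\hat T_n-M_n(p)]$ satisfies $|b(p)|\le r$ on $\Pcr_W$. Write $L=(L-1)+1$ in \eqref{eq:key}, and note that $\E_p(L-1)^2=\E_pL^2-1$. The Cauchy--Schwarz inequality and \eqref{eq:L} give
\[
t(1-\varepsilon)^n\sum_{j\ge1}p_j\le r\sqrt{e^{nWt^2/(1-\varepsilon)}-1}+b\big((1-t)p\big)-b(p)
\]
for every $p\in\Pcr_W$ with all $p_j\le\varepsilon$. Take such a $p$ with total mass $W$, fix an integer $k\ge1$, and add these inequalities for the sequences $p,(1-t)p,\ldots,(1-t)^{k-1}p$. The biases telescope to at most $2r$. Letting $\varepsilon\to0$ and taking the infimum over $\hat T_n$, we find
\[
W\big(1-(1-t)^k\big)\le\sqrt{R_n^*}\,\Big(k\sqrt{e^{nWt^2}-1}+2\Big).
\]
Finally, fix $x>0$ and put $t=x/\sqrt{nW}$, which tends to zero. Then $1-(1-t)^k\simeq kt$, and so
\[
\liminf_{n\to+\infty}\sqrt{\frac{nR_n^*}{W}}\ \ge\ \frac{kx}{k\sqrt{e^{x^2}-1}+2}.
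\]
The right-hand side tends to $1$ if we let $k\to+\infty$ and then $x\to0$. \hfill$\square$

\end{document}
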